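\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{Formation of discontinuities for a family of one-dimensional quasilinear wave equations and the threshold $\lambda=4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
\[
u_{tt}=c(u)^2u_{xx}+\lambda c(u)c'(u)(u_x)^2,\qquad 0<\lambda<2.
\]
Shocks form in the limiting case $\lambda=2$, whereas for $\lambda<2$ solutions have been expected to develop only cusps and to remain H\"older continuous with exponent $1-\lambda/2$. We show that this is false for every $4/3<\lambda<2$ and every wave speed with a nondegenerate local maximum. There are compactly supported Lipschitz data, arbitrarily small in $W^{1,2/\lambda}\times L^{2/\lambda}$, whose solution becomes discontinuous at its first blow-up time. This time is arbitrarily short, while the size of the discontinuity is fixed.

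The value $4/3$ is sharp for the local theory. For $0<\lambda\le4/3$ we prove the expected H\"older estimate, for all wave speeds and all data, on a time interval depending only on the $L^{2/\lambda}$ norm of the initial gradient.
\end{abstract}

\section{Introduction}

\subsection{Background and known results}
This paper concerns the regularity, at the time of blow-up, of solutions to
\begin{equation}\label{eq}
\begin{cases}
u_{tt}=c(u)^2u_{xx}+\lambda c(u)c'(u)(u_x)^2,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x),\qquad x\in\R,
\end{cases}
\end{equation}
where $0<\lambda<2$. We assume throughout that $c$ is smooth and positive and that $c$, $1/c$, $c'$, $c''$ are bounded. We put $p=2/\lambda$.

The family \eqref{eq} goes back to Glassey, Hunter and Zheng \cite{GHZ2}. The case $\lambda=2$ is the $p$-system, whose smooth solutions break down (Lax \cite{Lax}) and develop shocks. The case $\lambda=1$ is the variational wave equation of nematic liquid crystals. Here too the gradient can blow up \cite{GHZ}, but conservation of energy keeps $u$ H\"older continuous with exponent $1/2$. Global weak solutions were obtained by Zhang and Zheng \cite{ZZ} for monotone $c$, and by Bressan and Zheng \cite{BZ} in general. For $\lambda=0$ and monotone $c$, Sugiyama \cite{S2} proved that smooth solutions are global.

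Chen and Shen \cite{CS} asked how the regularity of solutions depends on $\lambda$. The unidirectional analogue of \eqref{eq} conserves the $L^p$ norm of $u_x$. For this model, in a range of $\lambda$, they constructed solutions with H\"older exponent $1-1/p=1-\lambda/2$; see also \cite{ACHS}. They conjectured the same exponent for \eqref{eq} with a positive bounded speed. They formulated this in detail for $0<\lambda\le2/3$ in our normalization, and tested it numerically with $c(u)=\sqrt{1+\cos^2u}$. The obstacle is that \eqref{eq} does not conserve the $L^p$ norm of the gradient unless $\lambda=1$.

Sugiyama constructed blow-up solutions from special data near a state with $c'>0$, first for $0<\lambda\le1$ in \cite{S1} and then for $1<\lambda<2$ in \cite{S3}. He proved that they remain H\"older continuous with exponent $1-\lambda/2$ up to the blow-up time.

These results suggest that only cusps occur for $\lambda<2$, and that discontinuities are special to $\lambda=2$. We show that this picture is wrong. We also determine exactly for which $\lambda$ the H\"older estimate holds locally in time for all wave speeds.

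\subsection{Main theorem}
By a \emph{Lipschitz solution} we mean a Lipschitz function satisfying
\[
u_{tt}-(c(u)^2u_x)_x=(\lambda-2)c(u)c'(u)u_x^2
\]
in the sense of distributions. If $u_0\in W^{1,\infty}$ and $u_1\in L^\infty$, there is a unique such solution on every strip $[0,T]\times\R$ with $T$ less than a maximal time $T^*$. It is smooth if the data are smooth.

\begin{theorem}\label{main}
Let $4/3<\lambda<2$, and assume that $c'(u_*)=0$ and $c''(u_*)<0$ for some $u_*\in\R$. Then there is $\eta_*>0$ with the following property. For every $\delta>0$ there are compactly supported $u_0-u_*\in W^{1,\infty}$ and $u_1\in L^\infty$ with
\begin{equation}\label{small}
\|u_0-u_*\|_{W^{1,p}}+\|u_1\|_{L^p}\le\delta
\end{equation}
such that $T^*\le\delta$, the solution is bounded on $[0,T^*)\times\R$, the limit $u(T^*,x)=\lim_{t\to T^*}u(t,x)$ exists for $x\ne0$, and
\[
\limsup_{x\to0}u(T^*,x)-\liminf_{x\to0}u(T^*,x)\ge\eta_* .
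\]
\end{theorem}

Consequently classical solutions obey no modulus of continuity that depends only on the Lipschitz norm of the data.

\begin{corollary}\label{cor}
Under the same assumptions, for every $\delta>0$ there is a sequence of data $(u_0^n-u_*,u_1^n)\in C_0^\infty\times C_0^\infty$, bounded in $W^{1,\infty}\times L^\infty$ and satisfying \eqref{small}, with the following property. The classical solutions $u^n$ exist up to times $t_n\le\delta$, and
\[
|u^n(t_n,x_n)-u^n(t_n,y_n)|\ge\eta_*/2
\]
for some $x_n,y_n\to0$.
\end{corollary}

The second theorem shows that the restriction on $\lambda$ cannot be relaxed. It requires no sign condition on $c'$ or on the data.

\begin{theorem}\label{pos}
Let $0<\lambda\le4/3$, and set $E(t)=\int_\R(|u_t|^p+|u_x|^p)\,dx$. There is $C=C(c,\lambda)$ such that every Lipschitz solution on $[0,T]\times\R$ with $CT^{p-1}E(0)\le1$ satisfies $E(t)\le CE(0)$ and
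\[
|u(t,x)-u(s,y)|\le CE(0)^{1/p}\bigl(|t-s|+|x-y|\bigr)^{1-\lambda/2}
\]
for all $s,t\in[0,T]$ and $x,y\in\R$.
\end{theorem}

\begin{remark}
Theorem \ref{main} applies to the liquid crystal speeds $c(u)^2=k_1\cos^2u+k_2\sin^2u$ with $k_1\neq k_2$, including the speed used in \cite{CS}. The discontinuity appears at the first blow-up time of a unique solution. Hence no notion of weak solution that extends the Lipschitz one can avoid it.
\end{remark}

\begin{remark}
The discontinuity we construct is oscillatory rather than a simple jump, and the data in Theorem \ref{main} are only Lipschitz. We do not decide whether a single smooth datum can produce it. Theorem \ref{pos} is local in time, so it does not settle the global conjecture for $\lambda\le4/3$, which includes the range tested in \cite{CS}.
\end{remark}

\subsection{Difficulty and the idea of proof}
A cusp of one characteristic family does not increase the $L^p$ norm of the gradient, so a different mechanism is needed. In characteristic coordinates, \eqref{eq} has the form $w_{XY}=Kw$ near a maximum of $c$. Here $w$ is essentially $u-u_*$, and $K$ is proportional to the sum of the squares of the Riemann variables $R$ and $S$. Thus an oscillating wave of one family acts on the other family as a mass term. We use this twice.

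First, a thin sawtooth wave with $\int S^2dx\sim\e^{-1}$ disperses an $R$-wave of wavelength $\e$ that crosses it. The sawtooth survives for a time of order one if its slope is slightly less than $\e^{-2}$. Then $\int|S|^rdx$ is about $\e^{3-2r}$, which is small precisely when $r<3/2$. Dispersion preserves the $L^2$ norm but not the $L^r$ norm. It can therefore turn a sparse train of spikes, which is small in $L^r$, into a dense wave that is large in $L^r$.

Second, the dense wave is a mass term with the unstable sign. It moves $u$ away from $u_*$ by a fixed amount in a very short time, before any cusp appears.

We arrange that all steep slopes entering this process have the same sign. Backward in time they decay by the Riccati mechanism, and an $L^r$ estimate with $r>p$ controls this decay. The condition $p<r<3/2$ is the origin of the threshold $4/3$. Superposing infinitely many rescaled copies gives Lipschitz data and a discontinuous final state.

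Several of the tools are known. Characteristic coordinates were used in \cite{BZ,CS}, and the $L^p$ identity in \cite{S1,S3}. Estimating the source $S^2$ by a supremum times a flux follows \cite{S3}. Oscillations for $\lambda=1$ were studied in \cite{GHZ2}, and our two-scale expansion is of the kind used in nonlinear geometric optics \cite{JMR}. Lemma \ref{profile} adapts the classical Riesz products \cite{Zy}. The multiplier in Section 4 is a variant of the higher integrability argument in \cite{ZZ}.

Section 2 contains the coordinates and two lemmas on oscillating waves. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 3, and Theorem \ref{pos} in Section 4.

\medskip\noindent{\bf Notation}

We write $z_+=\max(z,0)$, and $C$ for positive constants that may change from line to line. A trigonometric polynomial on $\R$ is a finite sum of terms $a_\xi e^{i\xi\theta}$ with real $\xi$. The mean value is denoted by $\mean{\cdot}$.

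\section{Preliminary}

\subsection{Riemann variables}
With $c=c(u)$, set
\[
R=c^{\frac{\lambda-1}2}(u_t+cu_x),\quad S=c^{\frac{\lambda-1}2}(u_t-cu_x),\quad
w=\int_{u_*}^uc(z)^{\frac\lambda2}dz,\quad H(w)=\frac{c'}{4c^{1+\lambda/2}}.
\]
(In Section 4, $u_*$ is arbitrary.) Let $X$ be constant on the minus characteristics $\dot x=-c$, and $Y$ on the plus characteristics $\dot x=c$. Define $\alpha,\beta>0$ by
\begin{equation}\label{tx}
dt=c^{-1/2}(\alpha\,dX+\beta\,dY),\qquad dx=c^{1/2}(\alpha\,dX-\beta\,dY).
\end{equation}
Then \eqref{eq} and the closedness of the forms \eqref{tx} give
\begin{equation}\label{sys}
\begin{aligned}
w_Y&=\beta S,&\alpha_Y&=-2H\alpha\beta R,&R_Y&=H\beta\bigl(\lambda R^2-(2-\lambda)S^2\bigr),\\
w_X&=\alpha R,&\beta_X&=-2H\alpha\beta S,&S_X&=H\alpha\bigl(\lambda S^2-(2-\lambda)R^2\bigr).
\end{aligned}
\end{equation}
Two consequences are
\begin{gather}
(\alpha R)_Y=(\beta S)_X=-(2-\lambda)H\alpha\beta(R^2+S^2),\label{wxy}\\
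(\alpha|R|^p)_Y=-p(2-\lambda)H\alpha\beta S^2|R|^{p-2}R.\label{lp}
\end{gather}
Here and below, every formula has a counterpart in which $(X,\alpha,R)$ and $(Y,\beta,S)$ are exchanged.

We use the following standard facts (cf.\ \cite{BZ}). For a Lipschitz solution the characteristic flows are bi-Lipschitz, and \eqref{sys} holds along almost every coordinate line. Conversely, a bounded solution of \eqref{sys} with $\alpha,\beta$ bounded below defines a Lipschitz solution through \eqref{tx}. Two solutions can be glued along a line $Y=\mathrm{const}$ on which $(w,\alpha,R)$ agree, and similarly along $X=\mathrm{const}$.

As data for \eqref{sys} we prescribe $(\alpha,R)$ at one point of each line $X=\mathrm{const}$, and $(\beta,S)$ at one point of each line $Y=\mathrm{const}$, together with compatible values of $w$. We do this either on two adjacent sides of a rectangle, or on a graph $t=t(x)$ made of horizontal and characteristic segments. The integrated equations are of Volterra type. Hence Picard iteration and Gronwall's inequality give local existence, uniqueness and stability, and a solution continues as long as $R$ and $S$ are bounded. By \eqref{wxy}, one of the two equations for $w$ may be dropped if it holds on the data curve.

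Finally, $u(\rho t,\rho x)$ is a solution whenever $u$ is. For $\rho>0$ this multiplies $R,S$ by $\rho$ and $\int\alpha|R|^rdX$ by $\rho^{r-1}$. For $\rho=-1$ it changes the signs of $X,Y,R,S$.

\subsection{Oscillating waves}
An $S$-wave that alternates rapidly between two states is described by the system
\begin{equation}\label{two}
\begin{gathered}
w_Y=\sum_{i=1}^2\beta_iS_i,\quad \alpha_Y=-2H\alpha R\sum_{i=1}^2\beta_i,\quad
R_Y=H\sum_{i=1}^2\beta_i\bigl(\lambda R^2-(2-\lambda)S_i^2\bigr),\\
(\beta_i)_X=-2H\alpha\beta_iS_i,\qquad (S_i)_X=H\alpha\bigl(\lambda S_i^2-(2-\lambda)R^2\bigr).
\end{gathered}
\end{equation}

\begin{lemma}\label{hom}
Consider a $C^1$ solution of \eqref{two} on $[0,X_0]\times[-\tau,0]$ with $\alpha,\beta_i>0$, and with $w_X=\alpha R$ on $Y=0$. Divide $[-\tau,0]$ into $2n$ equal intervals, labelled alternately $i=1,2$ starting from $Y=0$. Put $(\beta,S)=(2\beta_i,S_i)$ over the intervals with label $i$. Then, for large $n$, \eqref{sys} has a solution that differs from $(w,\alpha,R,\beta,S)$ by $O(1/n)$ uniformly. It has the same values of $(w,\alpha,R)$ on $Y=0$ and of $(\beta,S)$ on $X=0$.
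\end{lemma}

\begin{proof}
The functions $(w,\alpha,R,\beta,S)$ satisfy the equations for $\beta_X$ and $S_X$ in \eqref{sys} exactly. They satisfy the three equations in the $Y$ direction, in integrated form, with errors $O(1/n)$. Gronwall's inequality gives the assertion.
\end{proof}

On trigonometric polynomials of mean zero, define the group
\[
\mathcal U_ye^{i\xi\theta}=e^{i(2-\lambda)y/\xi}e^{i\xi\theta},\qquad y\in\R.
\]
It solves $\partial_yv+(2-\lambda)\partial_\theta^{-1}v=0$. The next lemma says that it connects a bounded wave to a sparse wave whose spikes have one sign.

\begin{lemma}\label{profile}
Let $1<r<2$ and $\kappa>0$. There are $\tau>0$ and real trigonometric polynomials $g$ and $f=\mathcal U_\tau g$ of mean zero such that
\[
|g|\le3,\qquad \mean{g^2}\ge\tfrac12,\qquad f\le\kappa,\qquad \mean{|f|^r}\le\kappa .
\]
\end{lemma}

\begin{proof}
We first work on a torus. Set $q^0=0$ and
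\[
q^{j+1}=q^j+\tfrac12\bigl(1-(q^j)^2\bigr)\cos\theta_{j+1}.
\]
Then $|q^j|\le1$ and $\mean{q^j}=0$, and the last nonzero coordinate of every frequency of $q^j$ is $\pm1$. Moreover,
\[
\mean{(q^{j+1})^2}-\mean{(q^j)^2}=\tfrac18\mean{(1-(q^j)^2)^2}.
\]
The right-hand side is therefore summable, so $\mean{(q^j)^2}\to1$.

Let $d\ge2$. Take copies $q_1,\dots,q_d$ of $q^j$ in disjoint groups of variables, and put
\[
f=2^{-d/2}\Bigl(1-\prod_l(1+q_l)\Bigr),\qquad
g^*=2^{-d/2}\Bigl((\operatorname{Re}+\operatorname{Im})\prod_l(1+iq_l)-1\Bigr).
\]
Then $|g^*|\le2$, $f\le2^{-d/2}$ and $\mean{|f|}\le2^{1-d/2}$. For large $j$ we also have $\frac12\le\mean{f^2}\le1$. By H\"older's inequality, the bounds required of $f$ hold if $d$ is large.

The products of the $q_l$ over different sets of indices have disjoint spectra. Hence the Fourier coefficients of $f$ and $g^*$ agree up to signs, and these signs are even in the frequency.

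Now restrict all functions to a line $\theta\mapsto\theta\omega$, where the components of $\omega$ are algebraically independent. Mean values are unchanged. Let $n$ run over the frequencies of $f$ whose last nonzero coordinate is $1$. No two of them are parallel, so the rational functions $1/(n\cdot\omega)$ have distinct poles. The numbers $1/(n\cdot\omega)$ are therefore linearly independent over $\mathbb Q$. By Kronecker's theorem there is $\tau>0$ for which all the multipliers $e^{i(2-\lambda)\tau/(n\cdot\omega)}$ are as close as we like to the above signs. Thus we can arrange that $g=\mathcal U_{-\tau}f$ satisfies $|g-g^*|\le1$. Finally, $\mean{g^2}=\mean{f^2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Since $\lambda>4/3$, we can fix $r$ with
\[
p<r<3/2 .
\]
After translating $u$ and rescaling $u$ and $x$, we may assume that $u_*=0$, $c(0)=1$ and $H'(0)=-1$. Write $H(w)=-wk(w)$. Fix $w_0>0$ such that $k$ and $c$ lie in $[1/2,2]$ for $|w|\le w_0$. All solutions below stay in this range. By \eqref{wxy},
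\begin{equation}\label{K}
w_{XY}=Kw,\qquad K=(2-\lambda)k(w)\alpha\beta(R^2+S^2)\ge0.
\end{equation}

\subsection{Dispersion by a thin wave}
Fix an integer $m\ge3$ with $m(3-2r)>2-r$. For small $\nu>0$ put
\[
\e=\nu^m,\qquad \varrho=\e/\nu,\qquad M=1/(\e\varrho).
\]
The choice of $m$ gives
\begin{equation}\label{cheap}
\varrho M^{r-1}=\nu^{m(3-2r)-(2-r)}\to0\qquad(\nu\to0).
\end{equation}
Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ near $0$, and $\chi=1$ on $[1,\infty)$.

\begin{proposition}\label{lens}
Let $L\ge1$ and $a=L^{-2}$, and take $\tau,g,f$ from Lemma \ref{profile} with $\kappa=a$. Put $\tau'=\tau+\sqrt\e$. For small $\nu$, there is a Lipschitz solution on $[0,2L]\times[-\tau',0]$ with $w(0,0)=0$ that has the following properties, uniformly as $\nu\to0$.
\begin{enumerate}
\item[(i)] $w=o(1)$, $\alpha=1+o(1)$ and $\int\beta\,dY=o(1)$.
\item[(ii)] On $Y=0$, we have $\alpha=1$ and $R=\chi(X)g(X/\e)+o(1)$.
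\item[(iii)] On $Y=-\tau'$, we have $w\ge0$ and $R=\chi(X)f(X/\e)+o(1)$.
\item[(iv)] On $X=0$, we have $w\ge0$, $S\le a$ and $\int\beta|S|^rdY=o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Constants in this proof may depend on $L,\tau,g$, but not on $\nu$.

\emph{Step 1. Scaling.} We solve \eqref{two} in the variables $\theta=X/\e\in[0,2L/\e]$ and $y=-Y\in[0,\tau]$. The unknown is $U=(v,\phi,R,A,Z)$, with $Z=(Z_1,Z_2,Z_3)$, where
\begin{gather*}
w=\e v,\qquad \alpha=1+\e\varrho A,\qquad S_2=a+\e Z_2,\qquad \beta_2=\varrho(a^{-1}+\e Z_3),\\
S_1=-\frac M{1-\nu\phi},\qquad \beta_1=\frac\varrho M(1-\nu\phi)^p(1+\e Z_1).
\end{gather*}
Write $H=-\e h$ with $h=h(v)=vk(\e v)$. Using the counterpart of \eqref{lp} for $Z_1$, we find that \eqref{two} becomes
\begin{align*}
\phi_\theta&=h\alpha\bigl(\lambda-(2-\lambda)R^2S_1^{-2}\bigr),\\
v_y&=\nu^{-1}\bigl\{(1-\nu\phi)^{p-1}(1+\e Z_1)-(1+\e Z_2/a)(1+\e aZ_3)\bigr\},\\
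R_y&=\e h\sum_i\beta_i\bigl(\lambda R^2-(2-\lambda)S_i^2\bigr),\qquad
A_y=-2h\alpha R(\beta_1+\beta_2)/\varrho,\\
Z_\theta&=\e h\alpha\Bigl(p(2-\lambda)(1+\e Z_1)R^2/S_1,\ (2-\lambda)R^2-\lambda S_2^2,\ 2\beta_2S_2/\varrho\Bigr).
\end{align*}
Note that $\e\beta_1S_1^2=(1-\nu\phi)^{p-2}(1+\e Z_1)$. Put $F(\phi)=\nu^{-1}\{(1-\nu\phi)^{p-1}-1\}$. The system then has the form
\begin{equation}\label{scaled}
\begin{gathered}
\phi_\theta=\lambda h(v)+\e\varrho G_1,\qquad v_y=F(\phi)+\varrho G_2,\\
R_y=-(2-\lambda)v+\nu G_3,\qquad A_y=-2vR/a+\nu G_4,\\
Z_\theta=\e\bigl(\mathcal Z(v,R)+\nu G_5\bigr),
\end{gathered}
\end{equation}
where $\mathcal Z$ is a polynomial. For bounded $U$ and small $\nu$, the $G_i$ are smooth in $(U,\nu)$. All right-hand sides vanish at $U=0$, and their Taylor coefficients in $\nu$ are polynomials in $U$.

\emph{Step 2. An approximate solution.} We look for
\[
U^a=\sum_{j=0}^{5m}\nu^jU_j(\theta,X,y)\Big|_{X=\e\theta},
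\]
so that the $\theta$-derivative in \eqref{scaled} acts as $\partial_\theta+\nu^m\partial_X$. Each $U_j$ will be a trigonometric polynomial in $\theta$ whose coefficients are smooth in $(X,y)$ and vanish near $X=0$. We write $\tilde U_j=U_j-\mean{U_j}$, and set $U_j=0$ for $j<0$.

At order $\nu^j$, the first two equations prescribe
\[
\partial_\theta\phi_j-\lambda v_j\qquad\text{and}\qquad \partial_yv_j+(p-1)\phi_j
\]
in terms of $U_0,\dots,U_{j-1}$. For $j=0$ both expressions vanish. Taking mean values determines $\mean{v_j}$ and then $\mean{\phi_j}$. Since $\lambda(p-1)=2-\lambda$, eliminating $\tilde\phi_j$ leaves an equation for $\partial_y\tilde v_j+(2-\lambda)\partial_\theta^{-1}\tilde v_j$. We solve it frequency by frequency, with the values
\[
\tilde v_0=\chi(X)\partial_\theta^{-1}g,\qquad \tilde v_j=0\quad(j\ge1)\qquad\text{on }y=0.
\]

Next we obtain $R_j$, and then $A_j$, by integrating in $y$. Their values on $y=0$ are $R_j=\partial_\theta v_j+\partial_Xv_{j-m}$ and $A_j=0$.

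The last equation at order $\nu^j$ determines $\tilde Z_j$. Its mean value at order $\nu^{j+m}$ determines $\partial_X\mean{Z_j}$ in terms of $v_j$, $R_j$ and earlier terms. We take $\mean{Z_j}=0$ at $X=0$. This completes the induction.

Thus $U^a$ and $\partial_yU^a$ are bounded, $U^a$ satisfies \eqref{scaled} with errors $O(\e^5)$, and
\begin{equation}\label{lead}
R^a=\chi(X)(\mathcal U_yg)(\theta)+O(\nu).
\end{equation}

\emph{Step 3. The exact solution.} Let $U$ solve \eqref{scaled} with the data
\[
\phi=Z=0\ \text{ on }\theta=0,\qquad v=v^a,\ \ A=0,\ \ R=\frac{dv^a}{d\theta}\ \text{ on }y=0.
\]
On $y=0$ we then have $w_X=\alpha R$ and $R-R^a=O(\e^5)$. We cut off the nonlinear terms outside a neighborhood of the range of $U^a$, so that $U$ exists on the whole rectangle. The estimate below shows that the cutoff is inactive.

The difference $\hat U=U-U^a$ vanishes on $\theta=0$. Suppose that $|\hat U|\le\e$ on $[0,\theta_1]\times[0,\tau]$. Let $\|\cdot\|$ be the $L^2(d\theta\,dy)$ norm on this set, and put
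\[
N^2=\sup_\theta\int\hat\phi^2dy+\sup_y\int\hat v^2d\theta .
\]
Then $\|\hat v\|\le CN$ and $\|\hat\phi\|\le C\e^{-1/2}N$. In the variables $(X,y)$, the last three equations of \eqref{scaled} have bounded Lipschitz constants and are posed on a fixed rectangle. Gronwall's inequality therefore gives
\begin{equation}\label{L2}
\|\hat U\|\le C\e^{-1/2}(N+\e^4).
\end{equation}

Let $b=-F'(\phi^a)=(p-1)(1-\nu\phi^a)^{p-2}$. Then $b\ge1/C$ and $|b_y|\le C\nu$. The first two equations give
\begin{align*}
\hat\phi_\theta&=\lambda\hat v+e_1,&|e_1|&\le C(\e|\hat v|+\e\varrho|\hat U|+\e^5),\\
\hat v_y&=-b\hat\phi+e_2,&|e_2|&\le C(\varrho|\hat U|+\e^5).
\end{align*}
Hence
\[
\partial_\theta(\hat\phi^2)+\partial_y\Bigl(\frac{\lambda\hat v^2}b\Bigr)
=2\hat\phi e_1+\frac{2\lambda\hat ve_2}b-\frac{\lambda b_y\hat v^2}{b^2}.
\]
We integrate over $[0,\theta]\times[0,y]$ and use \eqref{L2}. This yields
\[
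N^2\le C(\nu+\varrho\e^{-1/2})N^2+C\e^4N.
\]
Since $\varrho\e^{-1/2}\le\nu^{1/2}$, we obtain $N\le C\e^4$ and $\|\hat U\|\le C\e^{7/2}$.

We now convert this to a uniform bound. Integrating the $\theta$-equations gives $\|(\hat\phi,\hat Z)(\theta,\cdot)\|_{L^2(dy)}\le C\e^3$ for every $\theta$. Gronwall's inequality in $y$ then gives $|(\hat v,\hat R,\hat A)|\le C\e^3$. Consequently
\[
|(\hat\phi,\hat Z)_\theta|\le C\e|(\hat\phi,\hat Z)|+C\e^3,
\]
and so $|\hat U|\le C\e^2$. This improves the assumption. By continuity in $\theta_1$, the bound holds on the whole rectangle.

\emph{Step 4. Conclusion.} For fixed $\nu$, apply Lemma \ref{hom} with $n$ so large that the error is less than $\e$ and less than $\min\beta_i$. We obtain a solution of \eqref{sys} on $[0,2L]\times[-\tau,0]$ with $w=O(\e)$ and $\int\beta\,dY=O(\varrho)$.

On $X=0$, as $Y$ decreases from $0$, the pair $(S,\beta S)$ alternates between $(-M,-2\varrho)$ and $(a,2\varrho)$. Hence $w\ge0$ there, $w(0,-\tau)=0$, and $\int\beta|S|^rdY=o(1)$ by \eqref{cheap}.

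Finally, continue the solution to $-\tau'\le Y\le-\tau$ with the data $(\beta,S)=(1,-1)$ on $X=0$. In this strip of width $\sqrt\e$, a continuity argument gives $H=O(\sqrt\e)$ and $(\beta,S)=(1,-1)+O(\sqrt\e)$. It also shows that $\alpha$ and $R$ change by $O(\e)$. In particular,
\[
w(X,-\tau')=\sqrt\e+O(\e)>0.
\]
Together with \eqref{lead}, this proves (i)--(iv).
\end{proof}

\subsection{Growth of the amplitude}
The next proposition provides the building block of the construction.

\begin{proposition}\label{block}
There is $\eta\in(0,w_0)$ with the following property. For every $\delta>0$ there is a Lipschitz solution on a closed triangle $\Delta$ of diameter at most $\delta$, bounded by a horizontal top side and by the two characteristics issuing from its lowest point, such that:
\begin{enumerate}
\item[(i)] $|w|\le\eta$ in $\Delta$, and $w=\eta$ at some point of the top side;
\item[(ii)] $0\le w\le\delta$ on the two characteristic sides;
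\item[(iii)] $S\le1$ on the left side, $R\le1$ on the right side, and
\[
\int_{\rm left}\beta|S|^rdY+\int_{\rm right}\alpha|R|^rdX\le\delta.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We take $L$ large and then $\nu$ small. In this proof $C$ is independent of $L$, $\nu$ and $\eta$. Continue the solution of Proposition \ref{lens} to $Y\ge0$, with the data $(\beta,S)=(1,a)$ on $X=0$. Normalize $t(0,0)=0$. For $T\le L$ put
\[
\Omega_T=\{X,Y\ge0,\ t\le T\}\subset[0,2L]^2 .
\]

Suppose that on $\Omega_T$ we have $|w|\le\eta$, $|R|\le5$, $|S|\le1$ and
\[
\Phi:=\int_0^Y|H|\beta\,dY'+\int_0^X|H|\alpha\,dX'\le10^{-3}.
\]
Since $|R(X,0)|\le4$, the system \eqref{sys} gives
\[
|R-R(X,0)|\le\tfrac1{10},\qquad |S|\le\tfrac12,\qquad \tfrac12\le\alpha,\beta\le2,\qquad \tfrac14\le t_X,t_Y\le4 .
\]
This improves the assumptions on $R$ and $S$, and shows that $K\le C$ in \eqref{K}.

Let $\mathcal A=\{X:|R(X,0)|\ge1/2\}$. Then $K\ge1/C$ for $X\in\mathcal A$. Because $\mean{g^2}\ge1/2$, for small $\nu$ the set $\mathcal A$ has measure at least $1/100$ in every unit interval of $[1,2L]$.

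Let $W$ solve
\[
W(X,Y)=aY+\int_0^X\!\!\int_0^YKW\,dY'dX'\qquad\text{on }\Omega_T .
\]
Since $w(X,0)=o(1)$, Gronwall's inequality gives $w=W+o(1)$. In particular $W\le2\eta$. As $K\ge0$, the function $W$ is nondecreasing in both variables, and $W\ge aY$.

We now improve the bound on $\Phi$. Let $(X,Y)\in\Omega_T$. If $Y\ge32$, then $(X+2,Y-32)\in\Omega_T$. Integrating only over $\mathcal A\cap[X+1,X+2]$ in the equation for $W$, we get
\[
\int_0^{Y-32}W(X,Y')\,dY'\le CW(X+2,Y-32)\le C\eta.
\]
If $X\ge18$, then $(X-16,Y+1)\in\Omega_T$. Comparing the integral over $[j-1,j]$ with the integral over $\mathcal A\cap[j,j+1]$ for integers $j\ge1$, we get
\[
\int_0^{X-18}W(X',Y)\,dX'\le CW(X-16,Y+1)\le C\eta.
\]
The remaining parts of the two integrals are also at most $C\eta$. Hence $\Phi\le C\eta+o(1)$. We fix $\eta$ so small that this is less than $10^{-3}/2$.

It follows that the solution continues until either $\max|w|=\eta$ or $T=L$. If $T=L$, then $[0,L/8]^2\subset\Omega_T$, and inserting $W\ge aY$ in the equation for $W$ gives
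\[
W(L/8,L/8)\ge aL^3/C=L/C .
\]
This is impossible for large $L$. So $|w|$ reaches $\eta$ at a first time $T<L$. The value reached is $+\eta$, because $w\ge-o(1)$.

Consider the triangle $\{X\ge0,\ Y\ge-\tau',\ t\le T\}$. Its diameter is at most $CL$. On its characteristic sides we have $0\le w\le2/L$. On the left side $S\le L^{-2}$, and on the right side $R\le L^{-2}+o(1)$. The sum of the integrals in (iii) is at most
\[
2La^r+2L\mean{|f|^r}+o(1)\le C/L .
\]
We rescale with $\rho=L^{3/2}$. The diameter and the upper bounds for $S$ and $R$ become $O(L^{-1/2})$. Since $\rho^{r-1}\le L^{3/4}$, the integrals become $O(L^{-1/4})$. Taking $L$ large completes the proof.
\end{proof}

\subsection{The backward estimate}
It remains to solve backward in time from such triangles. From now on we reverse both $t$ and $x$. The problem then becomes a forward one, and the bounds $R,S\le1$ become $R,S\ge-1$.

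Let $\Gamma\subset\{t\ge0\}$ be a compact graph made of finitely many horizontal and characteristic segments, carrying bounded data. For $P_1,P_2\in\Gamma$ with $P_1$ to the left of $P_2$, put
\[
\ell(P_1,P_2)=w(P_1)+\int_{P_1}^{P_2}\alpha R\,dX .
\]
For $P$ above $\Gamma$, let $\ell(P)=\ell(P_1,P_2)$, where $P_1,P_2$ are the feet of the characteristics through $P$. By \eqref{K},
\begin{equation}\label{rep}
w(P)=\ell(P)+\iint Kw\,dXdY,
\end{equation}
where the integral is over the part of the backward cone of $P$ above $\Gamma$.

\begin{proposition}\label{back}
There are $w_1,T_1,C>0$ with the following property. Assume that on $\Gamma$ we have $R,S\ge-1$, $\ell\ge0$, $w\le w_1/2$ and
\[
\mathcal E_0:=\int_\Gamma\alpha(R-2)_+^r|dX|+\int_\Gamma\beta(S-2)_+^r|dY|\le1 .
\]
Then a Lipschitz solution exists on the part $D$ of the future domain of determinacy of $\Gamma$ where $t\le T_1$. On $D$ it satisfies:
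\begin{enumerate}
\item[(i)] $\ell\le w\le\sup_\Gamma w+Ct^{1-1/r}\le w_1$, and $R,S\ge-2$;
\item[(ii)] $\int\sup_Y\alpha(R-3)_+^r\,dX+\int\sup_X\beta(S-3)_+^r\,dY\le C\mathcal E_0$;
\item[(iii)] if the part $t\ge t_0/2$ of the backward cone of $(t_0,x_0)$ lies in $D$ and $w\ge h>0$ there, then $|R|,|S|\le3+C/(ht_0)$ in its part $t\ge3t_0/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $T_1\le w_1\le\min(w_0,1)$, both small. Suppose that a Lipschitz solution exists up to some time, with $|w|\le w_1$. Since $K\ge0$, iteration of \eqref{rep} gives $w\ge\ell\ge0$. Hence $H\le0$, and
\begin{equation}\label{ric}
R_Y=|H|\beta\bigl(-\lambda R^2+(2-\lambda)S^2\bigr).
\end{equation}
Along a minus characteristic, $\beta\,dY=c^{1/2}dt$. Thus \eqref{ric} implies $R\ge-2$, and in the same way $S\ge-2$.

We have $|S|\le S+4$ and $\beta S=w_Y$. Therefore, along every minus characteristic,
\[
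\int|H|\beta|S|\,dY\le\int_0^{w_1}|H(z)|\,dz+Cw_1T_1\le Cw_1^2=:\sigma .
\]
We may assume $\sigma\le1/8$. Subtract the integral of the source term from $R$ in \eqref{ric}, and compare with the Riccati equation. On any piece of a minus characteristic this gives
\begin{equation}\label{decay}
R({\rm end})\le\min\Bigl\{R({\rm start})_+,\ \Bigl(\lambda\int|H|\beta\,dY\Bigr)^{-1}\Bigr\}+\frac18\sup|S| .
\end{equation}
The first entry of the minimum bounds $R$ and $S$ in terms of the supremum of the data. So the solution continues as long as $|w|\le w_1$.

To prove (iii), let $\mathcal M(s)$ be the supremum of $\max(|R|,|S|)$ over the part $t\ge s$ of the cone. For $t_0/2\le s'<s$, the second entry in \eqref{decay} gives
\[
\mathcal M(s)\le2+\frac C{h(s-s')}+\frac18\mathcal M(s').
\]
Iterating along $s_j=t_0/2+2^{-j}t_0/4$ yields (iii).

To prove (ii), put $R^\sharp=(R-2-t)_+$, $S^\sharp=(S-2-t)_+$ and $\gamma=r\lambda-2>0$. Since $r(2-\lambda)\le1$ and $t_Y\ge\beta/2$, we have
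\[
\bigl(\alpha(R^\sharp)^r\bigr)_Y\le\alpha\beta(R^\sharp)^{r-1}\bigl\{-\gamma|H|R^2+|H|S^2-\tfrac12\bigr\}.
\]
If $|S|\le6$, then $|H|S^2\le1/2$ for small $w_1$. Otherwise $0<S\le2S^\sharp$. Distinguishing whether or not $R^\sharp/S^\sharp$ is small, we also have
\[
4(S^\sharp)^2(R^\sharp)^{r-1}\le\frac\gamma4(S^\sharp)^{r+1}+CS^\sharp(R^\sharp)^r .
\]
Consequently
\[
\bigl(\alpha(R^\sharp)^r\bigr)_Y\le|H|\alpha\beta\Bigl\{-\gamma(R^\sharp)^{r+1}+\frac\gamma4(S^\sharp)^{r+1}+C|S|(R^\sharp)^r\Bigr\}.
\]
Set
\begin{align*}
\mathcal E&=\int\sup_Y\alpha(R^\sharp)^rdX+\int\sup_X\beta(S^\sharp)^rdY,\\
\mathcal D&=\iint|H|\alpha\beta\bigl\{(R^\sharp)^{r+1}+(S^\sharp)^{r+1}\bigr\}\,dXdY .
\end{align*}
Integrating the last inequality and its counterpart, we find
\[
\mathcal E+\gamma\mathcal D\le2\mathcal E_0+\frac\gamma2\mathcal D+C\sigma\mathcal E .
\]
For small $w_1$ this gives $\mathcal E\le4\mathcal E_0$, which implies (ii).

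Finally, integrate $w_Y=\beta S\le3\beta+\beta S^\sharp$ and use H\"older's inequality. We obtain $w\le\sup_\Gamma w+Ct^{1-1/r}$. This is at most $3w_1/4$ if $T_1$ is small, which closes the bootstrap.
\end{proof}

\subsection{Completion of the proof}
Fix a small $T_2\le T_1$. Constants below are independent of $T_2$ once it is small. For $j\ge1$ put
\[
x_j=2^{-j}T_2,\qquad \delta_j=\exp(-x_j^{-3}).
\]

\emph{Step 1. The data.} Let $\Delta_j$ be the reflected triangle of Proposition \ref{block} with $\delta=\delta_j$. Place its horizontal side on $t=0$ at $x_j$, so that its apex points upward. Let $\Gamma$ be the line $t=0$ with each horizontal side replaced by the two characteristic sides of $\Delta_j$. These sides carry the data of the solution in $\Delta_j$.

On horizontal segments, $w_x=(R-S)/(2\sqrt c)$. Immediately to the left of $\Delta_j$ we put a segment with $(R,S)=(1,0)$, on which $w$ rises from $0$ to its value at the corner. Immediately to the right we put a segment with $(R,S)=(0,1)$, on which $w$ returns to $0$. The resulting arc $\Gamma_j$ has width at most $7\delta_j$. On the rest of $\Gamma$ we put $w=0$, with $R=S=1$ for $|x|\le5T_2$ and $R=S=0$ for $|x|>5T_2$.

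On $\Gamma_j$ we have $\beta S\,dY=0$ to the left of the apex and $\alpha R\,dX=0$ to the right of it. Hence, for $P_1,P_2\in\Gamma_j$, the number $\ell(P_1,P_2)$ is the value of $w$ at $P_1$, at $P_2$, or at the apex. In each case it is nonnegative. Also
\[
\ell(P_1,P_2)=\ell(P_1,Q)+\ell(Q,P_2)
\]
for every intermediate point $Q$ with $w(Q)=0$. Therefore, for any $P_1,P_2\in\Gamma$, the number $\ell(P_1,P_2)$ is at least half the length of the set between them where $R=S=1$ on the horizontal part. So Proposition \ref{back} applies to every compact arc of $\Gamma$ contained in $\{x>0\}$ or in $\{x\le0\}$.

\emph{Step 2. The solution outside the cone.} We obtain a solution for $t\le T_2$ to the left of a minus characteristic $\Gamma_-$ and to the right of a plus characteristic $\Gamma_+$, both issuing from the origin. The curve $\Gamma_+$ is the monotone limit of the plus characteristics starting from $x>0$.

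The arcs $\Gamma_j$ with $x_j\le6t$ have total width and height less than $t/100$. Hence $\ell\ge t/C$ wherever $|x|\le3t$, and also on the parts of backward cones needed in Proposition \ref{back}(iii). We conclude that
\begin{equation}\label{cen}
w\ge t/C,\qquad |R|,|S|\le Ct^{-2}\qquad\text{for }|x|\le3t .
\end{equation}
The backward cone of a point with $|x|\ge3t$ meets $\Gamma$ only at distance at least $|x|/3$ from the origin. Thus $R$ and $S$ are bounded outside each neighborhood of the origin.

Parametrize $\Gamma_+$ by $X\in[0,X_0]$ with $\alpha=1$, and $\Gamma_-$ by $Y\in[0,Y_0]$ with $\beta=1$. Both parameters are comparable to $t$, and $X_0,Y_0\ge T_2/2$. By Proposition \ref{back}, $w$ tends to $0$ at the origin along both curves, and $|S|\le3$ on $\Gamma_-$.

Let $R_0(X)$ be the trace of $R$ on $\Gamma_+$. Use \eqref{cen}, and apply Proposition \ref{back}(ii) to arcs in $\{0<x\le Cs\}$. This gives
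\[
-2\le R_0\le CX^{-2},\qquad \int_0^s(R_0-3)_+^r\,dX\le C\sum_{x_j\le Cs}\delta_j\le Ce^{-s^{-3}/C}.
\]
Summing over dyadic intervals, we obtain
\begin{equation}\label{trace}
\int_0^s(1+R_0^2)\,dX\le Cs,\qquad \int_0^{X_0}e^{\Lambda|R_0|}dX<\infty\quad\text{for every }\Lambda>0.
\end{equation}

\emph{Step 3. The solution inside the cone.} We solve \eqref{sys} on $[0,X_0]\times[0,Y_0]$ with these data. For the moment we replace $H(w)$ by $H(w_+)\le0$. Let $\mathcal B$ be the set of measurable triples $(w,\beta,S)$ with $|w|\le w_1$, $1/2\le\beta\le2$ and $|S|\le4$.

Given such a triple, solve the equations for $\alpha_Y$ and $R_Y$. Since $\lambda>1$, we have
\[
\bigl(\alpha(1+R^2)\bigr)_Y=2|H|\alpha\beta\bigl\{R-(\lambda-1)R^3+(2-\lambda)RS^2\bigr\}\le C\alpha(1+R^2)
\]
as long as $R\ge-3$. For small $T_2$, this and \eqref{ric} give
\begin{equation}\label{in}
-3\le R\le(R_0)_++1,\qquad\alpha\ge\tfrac12,\qquad\alpha(1+R^2)\le2(1+R_0^2).
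\end{equation}
With this $(\alpha,R)$, solve the three equations in the $X$ direction. By \eqref{trace} and \eqref{in}, the new triple belongs to $\mathcal B$.

Let $d(X)$ be the supremum over $Y$ of the difference of two triples. By Gronwall's inequality, the corresponding pairs $(\alpha,R)$ differ by at most $Ce^{C|R_0(X)|}d(X)$. Hence the new triples differ by at most
\[
C\int_0^Xe^{C|R_0(X')|}d(X')\,dX' .
\]
The kernel is integrable by \eqref{trace}. So an iterate of the map is a contraction, and there is a fixed point.

For this solution $w_{XY}\ge0$, so \eqref{cen} gives
\[
w\ge w(X,0)+w(0,Y)\ge(X+Y)/C .
\]
Thus the modification of $H$ is inactive. Comparison with the Riccati equation gives $R\le CY^{-2}$, and \eqref{in} gives $R\le CX^{-2}$. Moreover, $(X+Y)/4\le t\le C(X+Y)$. So the rectangle covers the region between $\Gamma_-$ and $\Gamma_+$ up to time $T=T_2/8$, and $R,S$ are bounded there away from the origin. Away from the origin, $\alpha$ varies along each line $X=\mathrm{const}$ by a bounded factor. After a local reparametrization of $X$, we therefore have a Lipschitz solution.

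\emph{Step 4. Conclusion.} Gluing the pieces and the triangles $\Delta_j$, we obtain a bounded function on $[0,T]\times\mathbb R$ which is a Lipschitz solution outside each neighborhood of the origin. At time $T$ it is supported in $|x|\le7T_2$. By Proposition \ref{back}(ii), \eqref{trace} and \eqref{in},
\[
\int_\R(|R|^r+|S|^r)(T,x)\,dx\le CT_2 .
\]
Since $r>p$, the function $u(T-t,-x)$ solves \eqref{eq} with compactly supported Lipschitz data that satisfy \eqref{small} if $T_2$ is small. It is Lipschitz on $[0,T']\times\R$ for every $T'<T$. At time $T$, the function $w$ takes both values $0$ and $\eta$ near each point $-x_j$. Therefore $T^*=T$, and Theorem \ref{main} holds with $\eta_*$ equal to the increment of $u$ between $w=0$ and $w=\eta$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Mollify the data of Theorem \ref{main}. It suffices to show that, for each $T'<T^*$, the resulting solutions $u^n$ exist on $[0,T']$ for large $n$ and converge uniformly to $u$. A diagonal choice then gives the corollary.

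Let $T'<T''<T^*$, and let $B$ bound $|R|$ and $|S|$ for $t\le T''$. Use coordinates with $X=x$ and $Y=-x$ on $t=0$, and work on the region of the $(X,Y)$-plane where $t\le T''$ for $u$. As long as $|R^n|,|S^n|\le B+1$, Gronwall's inequality shows that $w^n\to w$ uniformly. It also shows that $(\beta^n,S^n)\to(\beta,S)$ in $L^1(dY)$ uniformly in $X$, and likewise for $(\alpha^n,R^n)$.

Thus $R^n(X,\cdot)$ solves a scalar equation whose coefficients are close in $L^1$ to those for $R(X',\cdot)$, for all $X'$ near $X$. Up to $o(1)$, its initial value lies between the initial values of two of these functions. By comparison, $|R^n|\le B+o(1)$, and similarly for $S^n$. This closes the bootstrap. By \eqref{tx}, the maps $(X,Y)\mapsto(t,x)$ also converge uniformly, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{pos}}

Now $p\ge3/2$. By scaling we may assume that $T=1$ and that $E(0)$ is small. Let $I$ be a horizontal unit interval at a time $t_1\le1$, and let $\Omega$ be its domain of dependence. Let $\mu^p$ be the integral of $\alpha|R|^p|dX|+\beta|S|^p|dY|$ over the base of $\Omega$. We may assume $\mu>0$.

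Divide $w,R,S$ by $\mu$. Then \eqref{sys} holds with $H$ replaced by $\mu h(w)$, where $|h|\le C$ and $|h'|\le C\mu$. On $\Omega\cap\{t\le s\}$ put
\[
\mathcal E=\int\sup_Y\alpha|R|^pdX+\int\sup_X\beta|S|^pdY .
\]
This is continuous in $s$ and equals $1$ at $s=0$. We assume $\mathcal E\le2$, and show that $\mathcal E\le3/2$ if $\mu$ is small.

Since $\Omega$ has bounded diameter, the assumption gives
\begin{equation}\label{trans}
\iint\alpha\beta(1+|R|^p)(1+|S|^p)\,dXdY\le C .
\end{equation}
By \eqref{lp}, we have $\mathcal E\le1+C\mu J$, where
\[
J=\iint\alpha\beta|h|\bigl\{S^2(1+|R|)^{p-1}+R^2(1+|S|)^{p-1}\bigr\}\,dXdY .
\]
If $p\ge2$, then $J\le C$ by \eqref{trans}, and the claim follows.

Let $3/2\le p<2$. We introduce
\[
z=h|S|^{1/2},\qquad\Psi(z)=z(1+z^2)^{(p-2)/2},\qquad G(S,h)=S\Psi(z).
\]
The function $G$ is $C^1$, and
\[
|G|+|G_h|\le C|S|^{3/2},\qquad |G_S|\le C|z|^{p-1}\le C(1+|S|)^{p-1}.
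\]
The system \eqref{sys} gives
\[
(\beta G)_X=\alpha\beta\bigl\{-\mu hS(2G-\lambda SG_S)-\mu(2-\lambda)hR^2G_S+h'RG_h\bigr\}.
\]
Since $G_S=\Psi+z\Psi'/2$, we compute
\[
hS(2G-\lambda SG_S)=\lambda|S|^{3/2}z\Psi(z)\,\frac{p-\frac32+\frac{p-1}2z^2}{1+z^2}.
\]
This is where $\lambda\le4/3$ enters. The right-hand side is nonnegative for all $z$, and it is at least $|S|^{3/2}|z|^p/C$ for $|z|\ge1$.

Let $J^*$ be the sum of $\iint_{|z|\ge1}\alpha\beta|S|^{3/2}|z|^p\,dXdY$ and its counterpart for $R$. We integrate the identity for $\beta G$. The boundary terms are bounded because $|S|^{3/2}\le1+|S|^p$, and the term containing $h'$ is bounded by \eqref{trans}. Hence
\[
\mu J^*\le C+C\mu J .
\]
On the other hand, for every $\kappa>0$ Young's inequality gives
\[
|h|S^2(1+|R|)^{p-1}=|S|^{3/2}|z|(1+|R|)^{p-1}\le|S|^{3/2}\bigl\{\kappa|z|^p+C_\kappa(1+|R|)^p\bigr\}.
\]
By \eqref{trans}, it follows that $J\le\kappa J^*+C_\kappa$. For small $\kappa$, the two estimates yield
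\[
\mu J\le C\kappa+C_\kappa\mu .
\]
Choosing first $\kappa$ and then $\mu$ small, we obtain $\mathcal E\le3/2$.

We return to the original unknowns. The integrals of $|u_t|^p+|u_x|^p$ over $I$, and of $|S|^p$ over any minus characteristic in $\Omega$, are at most $C\mu^p$. The bases of the domains belonging to disjoint unit intervals have bounded overlap. Summing over $I$ therefore gives $E(t_1)\le CE(0)$.

H\"older's inequality now gives the required estimate for two points at the same time. Applied to $w_Y=\beta S$, it gives the same estimate for two points on one minus characteristic. Combining the two cases completes the proof. \qed

\end{document}
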